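\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Hk}{\mathcal{H}_{k}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Morse inequalities by a change of fiber metric]{Holomorphic Morse Inequalities on Manifolds with Boundary by a Change of Fiber Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Line bundles, Cohomology, Harmonic forms, Levi form, Bergman function. \emph{MSC:} 32A25, 32L10, 32W05}

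\begin{abstract}
Let $L$ be a hermitian holomorphic line bundle over a compact complex manifold $X$ with boundary. Berman's holomorphic Morse inequalities bound the dimension of $H^{0,q}(X,L^{k})$ by Demailly's curvature integral plus an integral over the boundary. We give a short proof. The fiber metric is modified in a thin collar, independently of $k$, so that harmonic forms have almost no mass near the boundary. The interior estimate then suffices, and the boundary term appears as the limit of Demailly's integral over the collar.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact complex manifold of dimension $n$ with smooth boundary $\partial X$ and interior $\dot X$. We fix a smooth function $\rho$ on $X$ which is negative on $\dot X$ and satisfies $\rho=0$, $d\rho\neq0$ on $\partial X$. The Levi form $\Lv$ is the restriction of $i\ddb\rho$ to $T^{1,0}(\partial X)$. Let $L$ be a holomorphic line bundle over $X$ with a fiber metric $\phi$, both smooth up to the boundary. Thus a local holomorphic frame has squared norm $e^{-\phi}$, and the curvature form is $\Theta=i\ddb\phi$. We write $\eta_{p}$ for $\eta^{p}/p!$, and $h^{q}(L^{k})$ for the dimension of the Dolbeault group $H^{0,q}(X,L^{k})$, formed with forms smooth up to the boundary.

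If the boundary is empty, Demailly \cite{d} proved that
\[
\limsup_{k\to\infty}k^{-n}h^{q}(L^{k})\leq\frac{(-1)^{q}}{(2\pi)^{n}}\int_{X(q)}\Theta_{n},
\]
where $X(q)$ is the set on which $\Theta$ has index $q$, that is, exactly $q$ negative eigenvalues. Bouche \cite{bo} and Marinescu \cite{m1} obtained the same bound on convex and concave manifolds, under sign conditions on $\Theta$ outside a compact set. For an arbitrary line bundle a boundary term is needed, and its sharp form was found by Berman \cite{b2}. For $x\in\partial X$ put
\[
T(q)_{\rho,x}=\{t>0:\ \Theta+t\Lv\text{ has index }q\text{ on }T^{1,0}(\partial X)_{x}\}.
\]
Recall that $\partial X$ satisfies \emph{condition $Z(q)$} if, at each of its points, $\Lv$ has at least $n-q$ positive or at least $q+1$ negative eigenvalues. The purpose of this paper is to give a short proof of the following theorem.

\begin{thm}[Berman]\label{thm:main}
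Let $0\leq q\leq n$. Assume that the Levi form is non-degenerate, or that $\partial X$ satisfies condition $Z(q)$. Then
\[
\limsup_{k\to\infty}k^{-n}h^{q}(L^{k})\leq(2\pi)^{-n}I_{q},
\]
where
\[
I_{q}=(-1)^{q}\Bigl(\int_{X(q)}\Theta_{n}+\int_{\partial X}\int_{T(q)_{\rho,x}}(\Theta+t\Lv)_{n-1}\wedge i\partial\rho\wedge dt\Bigr)
\]
and the last integral is oriented so that its contribution to $I_{q}$ is non-negative.
\end{thm}

We know of two earlier proofs. Berman \cite{b2} studies the Bergman function at distance $1/k$ from the boundary, and Hsiao, Marinescu and Zhu \cite{hmz} study the heat kernel there. Both use a $k$-dependent hermitian metric on $X$, an anisotropic rescaling with boundary estimates that are uniform in $k$, and the explicit solution of a $\db$-Neumann problem on an unbounded model domain.

None of these is used here. The number $h^{q}(L^{k})$ does not depend on the fiber metric, so we may replace $\phi$ by
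\[
\phi_{\eps}=\phi+\tau\eps\,\chi(\rho/\eps),
\]
with $\chi$ convex, $\tau$ large and $\eps$ small. For this metric an integration by parts shows that the harmonic forms stay away from the boundary. Hence $h^{q}(L^{k})$ obeys Demailly's bound for $\phi_{\eps}$, with no boundary term. As $\eps\to0$, that bound tends to $(2\pi)^{-n}I_{q}$. Apart from interior elliptic estimates, the only result we quote in the proof is Kohn's Hodge theorem, from which the two earlier proofs also start.

The closest earlier argument is due to Marinescu \cite{m2}. For a positive line bundle on a concave domain, he uses a complete metric and a family of weights whose effect concentrates at the boundary. He bounds the curvature integral over a collar and obtains a boundary term which is not the sharp one. The idea of producing a boundary term in this way is his. What we add is that, with the bounded weights above, the method works for every $L$ under condition $Z(q)$, and that the collar integral converges to exactly Berman's term.

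The tools are classical. Convex functions of $\rho$ as weights go back to \cite{av,h}, and were used for Morse inequalities in \cite{bo} and \cite[\S3.5]{mm}. Lemma \ref{lem:basic} is the Morrey--Kohn--H\"ormander inequality, with H\"ormander's integration by parts in the tangential directions \cite{h}; see \cite{lmw} for a related formula. Proposition \ref{prop:inner} is the local form of Demailly's inequality from \cite{b1}, and it was combined with a concentration estimate by Li, Shao and Wang \cite{lsw}. We include proofs of both.

\begin{rem}
Since the fiber metric is changed, we obtain no pointwise information on the Bergman or heat kernel of the original metric near $\partial X$. For that one still needs \cite{b2,hmz}.
\end{rem}

\begin{notation}
The letter $C$ denotes constants independent of $k$ and of the form $u$ being estimated. They may depend on $\tau$ and $\eps$. We write $\db^{*}$ for the formal adjoint of $\db$ and put $Q(u)=\|\db u\|^{2}+\|\db^{*}u\|^{2}$.
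\end{notation}

Part 1 contains the proof of Theorem \ref{thm:main}. In Part 2 we note that the same change of metric gives the strong Morse inequalities.

\part{The weak Morse inequalities}

\section{Setup and a sketch of the proof}

Choose a hermitian metric $\omega$ on $X$ such that $|\partial\rho|=1$ near $\partial X$. Our convention is that $\omega=i\sum e^{j}\wedge\bar e^{j}$ in an orthonormal coframe, and the volume form is $\omega_{n}$. Near a boundary point, an orthonormal frame $Z_{1},\dots,Z_{n}$ of $T^{1,0}X$ is called \emph{adapted} if its dual coframe has $e^{n}=\partial\rho$. Then $Z_{j}\rho=0$ for $j<n$ and $Z_{n}\rho=1$. For a function or fiber metric $\psi$ we put $\psi_{l\bar j}=\ddb\psi(Z_{l},\bar Z_{j})$.

Let $dS$ be the measure $|\omega_{n-1}\wedge i\partial\rho|$ on $\partial X$. Identify a collar of the boundary with $\partial X\times(-\delta,0]$, the second coordinate being $\rho$. Since $\omega_{n}=\omega_{n-1}\wedge i\partial\rho\wedge d\rho$ there, we have
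\begin{equation}\label{eq:vol}
\omega_{n}=(1+O(\rho))\,dS\,d\rho.
\end{equation}

For a hermitian matrix $A$, let $D_{q}(A)=|\det A|$ if $A$ has index $q$, and $D_{q}(A)=0$ otherwise. The function $D_{q}$ is continuous, because the index is locally constant where $\det A\neq0$. We apply it to real $(1,1)$-forms by taking their matrices in orthonormal frames. If $\Theta_{b}$ is the restriction of $\Theta$ to $T^{1,0}(\partial X)$, then
\begin{equation}\label{eq:I}
I_{q}=\int_{X}D_{q}(\Theta)\,\omega_{n}+\int_{\partial X}\int_{0}^{\infty}D_{q}(\Theta_{b}+t\Lv)\,dt\,dS.
\end{equation}
Suppose that $\Lv$ is non-degenerate and $Z(q)$ fails at some point. Then $\Lv$ has index $q$ near that point, the last integrand grows like $t^{n-1}$ there, and $I_{q}=\infty$. So for the rest of Part 1 we assume condition $Z(q)$.

Let $\iota_{j}$ denote contraction with $\bar Z_{j}$. An $L^{k}$-valued $(0,q)$-form $u$ is called \emph{admissible} if it is smooth up to the boundary and $\iota_{n}u=0$ on $\partial X$ in adapted frames. We use the following Hodge theorem.

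\begin{thm}[Kohn, see \cite{fk,kr}]\label{thm:hodge}
Assume condition $Z(q)$, and fix any smooth fiber metric on $L$. Then the space $\Hk$ of admissible $L^{k}$-valued $(0,q)$-forms with $\db u=0$ and $\db^{*}u=0$ is finite dimensional and isomorphic to $H^{0,q}(X,L^{k})$. It is the space of all $L^{2}$ forms annihilated by $\db$ and its Hilbert space adjoint.
\end{thm}

The \emph{Bergman function} of $\Hk$ is $B_{k}=\sum_{i}|u^{(i)}|^{2}$, where $(u^{(i)})$ is an orthonormal basis. Its integral over $X$ is $h^{q}(L^{k})$.

\subsection{A sketch of the proof}

Fix a smooth convex function $\chi$ on $(-\infty,0]$ with
\[
\chi=0\ \text{ on }(-\infty,-1],\qquad\chi'(0)=1,\qquad\chi''(0)>0.
\]
For $\tau,\eps>0$ the fiber metric $\phi_{\eps}=\phi+\tau\eps\chi(\rho/\eps)$ is smooth up to the boundary. Its curvature is
\begin{equation}\label{eq:curv}
\Theta_{\eps}=\Theta+\tau\chi'(\rho/\eps)\,i\ddb\rho+\frac{\tau}{\eps}\chi''(\rho/\eps)\,i\partial\rho\wedge\db\rho.
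\end{equation}
In terms of the function $t=\tau\chi'(\rho/\eps)$ this reads
\[
\Theta_{\eps}=\Theta+t\,i\ddb\rho+i\partial\rho\wedge dt.
\]
So the parameter $t$ of Theorem \ref{thm:main} is the slope of the added weight, which increases from $0$ to $\tau$ across the collar $-\eps\leq\rho\leq0$.

Section \ref{sec:inner} bounds the integral of $B_{k}$ over compact subsets of $\dot X$, for any fiber metric. Section \ref{sec:mass} shows that for $\phi_{\eps}$ one such subset carries all but a fraction $O(1/k)$ of the integral. Section \ref{sec:collar} computes the limit of $\int_{X}D_{q}(\Theta_{\eps})\omega_{n}$. We always let $k\to\infty$ first, with $\tau$ and $\eps$ fixed.

\section{The Bergman function in the interior}\label{sec:inner}

The following proposition and its proof are from \cite{b1}. The boundary plays no role in it.

\begin{prop}\label{prop:inner}
Let $B_{k}$ be defined by a smooth fiber metric $\varphi$. For every compact set $K\subset\dot X$,
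\[
\limsup_{k\to\infty}k^{-n}\int_{K}B_{k}\,\omega_{n}\leq(2\pi)^{-n}\int_{K}D_{q}(i\ddb\varphi)\,\omega_{n}.
\]
\end{prop}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:point}
\limsup_{k\to\infty}k^{-n}B_{k}(x_{k})\leq(2\pi)^{-n}D_{q}(i\ddb\varphi)(x)\quad\text{whenever }x_{k}\to x\in\dot X.
\end{equation}
Indeed, $k^{-n}B_{k}$ is then uniformly bounded on $K$, and Fatou's lemma applies.

Take holomorphic coordinates in which, at $x$, the metric is $\omega_{0}=i\sum dz_{j}\wedge d\bar z_{j}$ and the curvature is $i\sum\lambda_{j}dz_{j}\wedge d\bar z_{j}$. For each $k$, multiply a fixed local frame of $L$ by the exponential of a quadratic polynomial, so as to remove the pluriharmonic part of the $2$-jet of $\varphi$ at $x_{k}$. With $F_{k}(z)=x_{k}+z/\sqrt{k}$ we then have
\[
kF_{k}^{*}\omega\to\omega_{0},\qquad kF_{k}^{*}\varphi\to\varphi_{0}:=\sum\lambda_{j}|z_{j}|^{2}\qquad\text{in }C_{\rm loc}^{\infty}(\C^{n}).
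\]
Write forms as $u=\sum u_{J}d\bar z_{J}$. Then $B_{k}(x_{k})=(1+o(1))\sum_{J}b_{k,J}$, where $b_{k,J}=\sum_{i}|u_{J}^{(i)}(x_{k})|^{2}$.

Fix $J$. There is $u\in\Hk$ with $\|u\|\leq1$ and $|u_{J}(x_{k})|^{2}=b_{k,J}$. The form $v^{k}=k^{(q-n)/2}F_{k}^{*}u$ is harmonic and has norm at most $1$ for the rescaled metrics, and $|v_{J}^{k}(0)|^{2}=k^{-n}b_{k,J}$. By interior elliptic estimates, every subsequence of $(v^{k})$ has a further subsequence converging in $C_{\rm loc}^{\infty}(\C^{n})$. The limit $v$ is harmonic and has norm at most $1$ for $(\omega_{0},\varphi_{0})$.

Put $A_{j}=\partial/\partial z_{j}-\lambda_{j}\bar z_{j}$ for $j\in J$, and $A_{j}=\partial/\partial\bar z_{j}$ for $j\notin J$. The Laplacian of $(\omega_{0},\varphi_{0})$ acts diagonally on the components of a form, and gives $\sum_{j}A_{j}^{*}A_{j}v_{J}=0$. Pairing with $\eta^{2}v_{J}$ for a real cutoff function $\eta$, we get $\sum_{j}\|\eta A_{j}v_{J}\|^{2}\leq C\sup|d\eta|^{2}$. Letting $\eta$ increase to $1$ with $\sup|d\eta|\to0$ shows that $A_{j}v_{J}=0$ for all $j$. Hence
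\[
f=v_{J}\exp\Bigl(-\sum_{j\in J}\lambda_{j}|z_{j}|^{2}\Bigr)
\]
is holomorphic in the variables $\bar z_{j}$, $j\in J$, and $z_{j}$, $j\notin J$. The sub-mean value inequality for $|f|^{2}$ on tori gives
\[
|v_{J}(0)|^{2}\int_{\C^{n}}\exp\Bigl(\sum_{j\in J}\lambda_{j}|z_{j}|^{2}-\sum_{j\notin J}\lambda_{j}|z_{j}|^{2}\Bigr)(\omega_{0})_{n}\leq\|v_{J}\|^{2}\leq1.
\]
The integral equals $(2\pi)^{n}/|\lambda_{1}\cdots\lambda_{n}|$ if $\lambda_{j}<0$ for $j\in J$ and $\lambda_{j}>0$ for $j\notin J$. Otherwise it is infinite, and $v_{J}(0)=0$. At most one $J$ is of the first kind, so summing over $J$ proves \eqref{eq:point}.
\end{proof}

\section{The mass near the boundary}\label{sec:mass}

\subsection{The basic inequality}

Fix an adapted frame near a boundary point, a relatively compact open subset $U$ of its domain in $X$, and a set $S\subset\{1,\dots,n-1\}$. For a real function or fiber metric $\psi$, define a pointwise hermitian form on $(0,q)$-forms by
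\[
R_{\psi}(u)=\sum_{l,j=1}^{n}\psi_{l\bar j}\langle\iota_{l}u,\iota_{j}u\rangle-\sum_{j\in S}\psi_{j\bar j}|u|^{2}.
\]

\begin{lem}\label{lem:basic}
Give $L$ a smooth fiber metric $\varphi$. For all $k$ and all admissible $u$ with compact support in $U$,
\[
k\int_{X}R_{\varphi}(u)\,\omega_{n}+\int_{\partial X}R_{\rho}(u)\,dS\leq2Q(u)+C\|u\|^{2}.
\]
\end{lem}

\begin{proof}
Let $\nabla$ be the Chern connection of $L^{k}$. It acts on the coefficients of $u=\sum u_{J}\bar e^{J}$, which are sections of $L^{k}$. Write $\nabla_{j}=\nabla_{Z_{j}}$ and $\nabla_{\bar j}=\nabla_{\bar Z_{j}}$, and put
\[
G^{2}=\sum_{j\in S}\|\nabla_{j}u\|^{2}+\sum_{j\notin S}\|\nabla_{\bar j}u\|^{2}.
\]
The sign $\equiv$ will mean equality up to a term bounded by $C\|u\|(G+\|u\|)$. For a complex vector field $V$ and sections $f,g$ supported in $U$, the divergence theorem gives
\begin{equation}\label{eq:green}
(\nabla_{V}f,g)+(f,\nabla_{\bar V}g)=\int_{\partial X}(V\rho)\langle f,g\rangle\,dS-((\dv V)f,g).
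\end{equation}

\emph{Step 1.} If $f,g$ are coefficients of $u$ and $V$ is independent of $k$ and $u$, then
\begin{equation}\label{eq:first}
(\nabla_{V}f,g)\equiv\int_{\partial X}\partial\rho(V)\langle f,g\rangle\,dS.
\end{equation}
By linearity we may take $V=a\bar Z_{m}$ or $V=aZ_{m}$, with $a$ a smooth function. In the first case the right side is zero. The left side is $\equiv0$ by the Cauchy--Schwarz inequality: directly if $m\notin S$, and after applying \eqref{eq:green} if $m\in S$, since then $V\rho=0$. The second case follows from the first and \eqref{eq:green}.

\emph{Step 2.} Put $P_{lj}(f,g)=(\nabla_{l}f,\nabla_{j}g)-(\nabla_{\bar j}f,\nabla_{\bar l}g)$. Let $f,g$ be coefficients of $u$. Assume that $f$ vanishes on $\partial X$ if $l=n$, and that $g$ vanishes on $\partial X$ if $j=n$. We claim that
\begin{equation}\label{eq:second}
P_{lj}(f,g)\equiv k\int_{X}\varphi_{l\bar j}\langle f,g\rangle\,\omega_{n}+\int_{\partial X}\rho_{l\bar j}\langle f,g\rangle\,dS.
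\end{equation}
Apply \eqref{eq:green} to the pair $(\nabla_{l}f,g)$ with $V=\bar Z_{j}$, and to the pair $(\nabla_{\bar j}f,g)$ with $V=Z_{l}$. The boundary integrands are
\[
(\bar Z_{j}\rho)\langle\nabla_{l}f,g\rangle\quad\text{and}\quad(Z_{l}\rho)\langle\nabla_{\bar j}f,g\rangle.
\]
Both vanish if $j=n$, because $g=0$ on $\partial X$. If $j<n$, then $\bar Z_{j}\rho=0$, and either $Z_{l}\rho=0$, or $l=n$ and the tangential derivative $\nabla_{\bar j}f$ vanishes on $\partial X$. The two divergence terms are $\equiv0$ by \eqref{eq:first}, since $(Z_{l}\rho)f=0$ on $\partial X$. By the definition of curvature we get
\[
P_{lj}(f,g)\equiv([\nabla_{l},\nabla_{\bar j}]f,g)=k(\varphi_{l\bar j}f,g)+(\nabla_{[Z_{l},\bar Z_{j}]}f,g).
\]
The functions $\partial\rho(Z_{l})$ and $\partial\rho(\bar Z_{j})$ are constant, so
\[
\partial\rho([Z_{l},\bar Z_{j}])=-d\partial\rho(Z_{l},\bar Z_{j})=\rho_{l\bar j}.
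\]
Now \eqref{eq:second} follows from \eqref{eq:first}.

\emph{Step 3.} The forms $\db u$ and $\db^{*}u$ differ from $\sum\bar e^{j}\wedge\nabla_{\bar j}u$ and $-\sum\nabla_{j}\iota_{j}u$ by terms bounded by $C|u|$. Extend $P_{lj}$ to forms by summing over coefficients. The relation $\iota_{l}(\bar e^{j}\wedge v)=\delta_{lj}v-\bar e^{j}\wedge\iota_{l}v$ gives
\begin{align*}
2Q(u)+C\|u\|^{2}&\geq\Bigl\|\sum_{j}\bar e^{j}\wedge\nabla_{\bar j}u\Bigr\|^{2}+\Bigl\|\sum_{j}\nabla_{j}\iota_{j}u\Bigr\|^{2}\\
&=\sum_{j}\|\nabla_{\bar j}u\|^{2}+\sum_{l,j}P_{lj}(\iota_{l}u,\iota_{j}u)\\
&=G^{2}-\sum_{j\in S}P_{jj}(u,u)+\sum_{l,j}P_{lj}(\iota_{l}u,\iota_{j}u).
\end{align*}
Since $n\notin S$ and $\iota_{n}u=0$ on $\partial X$, Step 2 applies to every term. Thus the last line is at least
\[
G^{2}+k\int_{X}R_{\varphi}(u)\,\omega_{n}+\int_{\partial X}R_{\rho}(u)\,dS-C\|u\|(G+\|u\|).
\]
Finally, $G^{2}-C\|u\|G\geq-C^{2}\|u\|^{2}/4$.
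\end{proof}

\subsection{The effect of the new fiber metric}

\begin{prop}\label{prop:mass}
There are $\tau_{0},\eps_{0}>0$ with the following property. Give $L$ the fiber metric $\phi_{\eps}$, where $\tau\geq\tau_{0}$ and $\eps\leq\eps_{0}$. Then there is a compact set $K\subset\dot X$ such that, for all $k\geq1$ and all admissible $u$,
\begin{equation}\label{eq:mass}
\int_{X\setminus K}|u|^{2}\,\omega_{n}\leq\frac{C}{k}\bigl(Q(u)+\|u\|^{2}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\mu_{1}\leq\dots\leq\mu_{n-1}$ be the eigenvalues of $\Lv$. They are continuous functions on $\partial X$. For $J\subset\{1,\dots,n-1\}$ with $|J|=q$, put
\[
m_{J}=\sum_{j\in J}\mu_{j}-\sum_{\mu_{j}<0}\mu_{j}=\sum_{j\in J}\max(\mu_{j},0)+\sum_{j\notin J}\max(-\mu_{j},0).
\]
By condition $Z(q)$, at each point either some $\mu_{j}$ with $j\in J$ is positive or some $\mu_{j}$ with $j\notin J$ is negative. By compactness there is $c>0$ such that $m_{J}\geq c$ on $\partial X$ for all such $J$. (If $q=n$ there is no such $J$, and we take $c=1$.)

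Given $x\in\partial X$, choose an adapted frame which diagonalizes $\Lv$ at $x$, and let $S=\{j:\mu_{j}(x)<0\}$. At the point $x$ we have
\begin{equation}\label{eq:tang}
R_{\rho}(u)=\sum_{J}m_{J}|u_{J}|^{2}\geq c|u|^{2}\qquad\text{if }\iota_{n}u=0.
\end{equation}
An arbitrary $u$ is the orthogonal sum of such a form and $\bar e^{n}\wedge\iota_{n}u$. Hence, by the Cauchy--Schwarz inequality, at $x$
\[
R_{\rho}(u)\geq\frac{c}{2}|u|^{2}-M|\iota_{n}u|^{2},\qquad R_{\phi}(u)\geq-M|u|^{2}.
\]
Here $M>0$ depends only on $n$, $c$ and the supremum norms of $i\ddb\rho$ and $\Theta$, and not on $x$. By \eqref{eq:curv}, still at $x$,
\begin{align*}
R_{\phi_{\eps}}(u)&=R_{\phi}(u)+\tau R_{\rho}(u)+\frac{\tau}{\eps}\chi''(0)|\iota_{n}u|^{2}\\
&\geq\Bigl(\frac{\tau c}{2}-M\Bigr)|u|^{2}+\tau\Bigl(\frac{\chi''(0)}{\eps}-M\Bigr)|\iota_{n}u|^{2}.
\end{align*}
This is at least $2|u|^{2}$ if $\tau\geq\tau_{0}:=2(M+2)/c$ and $\eps\leq\eps_{0}:=\chi''(0)/M$.

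Fix such $\tau$ and $\eps$. By continuity, $x$ has a neighborhood $U$ on which $R_{\phi_{\eps}}(u)\geq|u|^{2}$ for all $u$, and on which, by \eqref{eq:tang}, $R_{\rho}(u)\geq0$ whenever $\iota_{n}u=0$. Let $\theta$ be a cutoff function supported in $U$ and equal to $1$ near $x$. If $u$ is admissible then so is $\theta u$. Lemma \ref{lem:basic} and the Leibniz rule give
\[
k\|\theta u\|^{2}\leq2Q(\theta u)+C\|\theta u\|^{2}\leq C\bigl(Q(u)+\|u\|^{2}\bigr).
\]
Cover $\partial X$ by finitely many open sets on each of which one such $\theta$ equals $1$, and let $K$ be the complement of their union.
\end{proof}

\section{The contribution from the collar}\label{sec:collar}

\begin{prop}\label{prop:collar}
For every $\tau>0$,
\[
\lim_{\eps\to0}\int_{X}D_{q}(\Theta_{\eps})\,\omega_{n}=\int_{X}D_{q}(\Theta)\,\omega_{n}+\int_{\partial X}\int_{0}^{\tau}D_{q}(\Theta_{b}+t\Lv)\,dt\,dS.
\]
\end{prop}

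\begin{proof}
Where $\rho<-\eps$ we have $\Theta_{\eps}=\Theta$, and this region gives the first term. On the rest of $X$ substitute $\rho=\eps s$. By \eqref{eq:vol} the remaining integral is
\[
\int_{\partial X}\int_{-1}^{0}\eps D_{q}(\Theta_{\eps})(y,\eps s)\,(1+O(\eps))\,ds\,dS(y).
\]
In an adapted frame, the matrix of $\Theta_{\eps}$ at $(y,\eps s)$ is
\[
\phi_{l\bar j}+\tau\chi'(s)\rho_{l\bar j}+\frac{\tau}{\eps}\chi''(s)\,\delta_{ln}\delta_{jn}.
\]
Multiply its last row and its last column by $\sqrt{\eps}$. This preserves the index and multiplies the determinant by $\eps$, so it multiplies $D_{q}$ by $\eps$. The new matrix is uniformly bounded, and as $\eps\to0$ it tends to
\[
\begin{pmatrix}(\Theta_{b}+\tau\chi'(s)\Lv)(y)&0\\0&\tau\chi''(s)\end{pmatrix}.
\]
Since $D_{q}$ is continuous and $\chi''\geq0$, dominated convergence shows that the integral tends to
\[
\int_{\partial X}\int_{-1}^{0}D_{q}\bigl(\Theta_{b}+\tau\chi'(s)\Lv\bigr)\,\tau\chi''(s)\,ds\,dS.
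\]
Now put $t=\tau\chi'(s)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Take $\tau=\tau_{0}$, $\eps\leq\eps_{0}$ and $K$ as in Proposition \ref{prop:mass}, and form $\Hk$ and $B_{k}$ with the fiber metric $\phi_{\eps}$. Summing \eqref{eq:mass} over an orthonormal basis of $\Hk$ and using Theorem \ref{thm:hodge}, we obtain
\[
\Bigl(1-\frac{C}{k}\Bigr)h^{q}(L^{k})\leq\int_{K}B_{k}\,\omega_{n}.
\]
Hence, by Proposition \ref{prop:inner},
\[
\limsup_{k\to\infty}k^{-n}h^{q}(L^{k})\leq(2\pi)^{-n}\int_{X}D_{q}(\Theta_{\eps})\,\omega_{n}.
\]
The left side does not depend on $\eps$. By Proposition \ref{prop:collar} and \eqref{eq:I}, the limit of the right side as $\eps\to0$ is at most $(2\pi)^{-n}I_{q}$. \qed

\part{The strong Morse inequalities}

\section{Alternating sums}

The same change of metric reduces the strong inequalities of \cite{b2} to Demailly's. Let $\mathcal{J}$ be one of the sets $\{0,\dots,q\}$ and $\{q,\dots,n\}$. We quote Demailly's strong inequalities in the form given by Ma and Marinescu \cite[\S3.2]{mm}. This result was not used in Part 1.

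Let $(Y,\omega)$ be an $n$-dimensional hermitian manifold, and let $L$ be a hermitian holomorphic line bundle on $Y$ with curvature $\Theta'$. Suppose there is a compact set $K\subset Y$ such that, for large $k$ and all $j\in\mathcal{J}$,
\begin{equation}\label{eq:fund}
\|u\|^{2}\leq\frac{C}{k}Q(u)+C\int_{K}|u|^{2}\,\omega_{n}
\end{equation}
for all $L^{k}$-valued $(0,j)$-forms $u$ in the domains of the maximal $\db$ and of its Hilbert space adjoint. Let $d_{j}(k)$ be the dimension of the space of $L^{2}$ harmonic $(0,j)$-forms. Then, for every smoothly bounded open set $W$ with $K\subset W\Subset Y$,
\begin{equation}\label{eq:abstract}
\limsup_{k\to\infty}k^{-n}\sum_{j\in\mathcal{J}}(-1)^{j-q}d_{j}(k)\leq(2\pi)^{-n}\sum_{j\in\mathcal{J}}(-1)^{j-q}\int_{W}D_{j}(\Theta')\,\omega_{n}.
\end{equation}

\begin{thm}[Berman]
Assume that $\partial X$ satisfies condition $Z(j)$ for all $j\in\mathcal{J}$. Then the corresponding $I_{j}$ are finite, and
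\[
\limsup_{k\to\infty}k^{-n}\sum_{j\in\mathcal{J}}(-1)^{j-q}h^{j}(L^{k})\leq(2\pi)^{-n}\sum_{j\in\mathcal{J}}(-1)^{j-q}I_{j}.
\]
\end{thm}

\begin{proof}
The eigenvalue condition $Z(j)$ is open and $\partial X$ is compact. So for $t$ large it holds for $\Lv+t^{-1}\Theta_{b}$ on all of $\partial X$, and then $D_{j}(\Theta_{b}+t\Lv)=0$. In particular $I_{j}$ is finite. Choose $\tau$ so large that this vanishing holds for all $t\geq\tau$ and $j\in\mathcal{J}$, and that Proposition \ref{prop:mass} applies in all these degrees for small $\eps$.

Give $L$ the metric $\phi_{\eps}$. For large $k$, \eqref{eq:mass} implies \eqref{eq:fund} on $Y=\dot X$ for admissible forms. These are dense, for the graph norm, in the intersection of the two domains \cite[Lemma 3.5.1]{mm}. Thus \eqref{eq:abstract} holds with $\Theta'=\Theta_{\eps}$, and $d_{j}(k)=h^{j}(L^{k})$ by Theorem \ref{thm:hodge}. Let $W$ increase to $\dot X$, and then let $\eps\to0$. By Proposition \ref{prop:collar}, the $j$th integral tends to $I_{j}$.
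\end{proof}

This covers both cases considered in \cite{b2}. If $\Lv$ has at least $n-p$ positive eigenvalues everywhere, take $\mathcal{J}=\{p,\dots,n\}$. If it has at least $n-p$ negative eigenvalues everywhere, take $\mathcal{J}=\{0,\dots,n-p-1\}$.

\end{document}
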